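\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Amp}{Amp}

\begin{document}

\title{The ample cone of every moduli space of sheaves on the plane}
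\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be a stable Chern character of positive rank on $\PP^2$. We give a formula for both edges of the ample cone of the moduli space $M(\xi)$ of Gieseker semistable sheaves, with no hypothesis on the rank, first Chern class or discriminant. We deduce that the formula found by Coskun and Huizenga for large discriminant holds whenever $\Delta(\xi)\geq 1$, and whenever $\Delta(\xi)\geq \frac58$ if the rank and first Chern class are coprime. Both constants are optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\xi$ be the character of a stable sheaf of positive rank on the complex projective plane, and let $M(\xi)$ be the moduli space of Gieseker semistable sheaves of character $\xi$. Coskun and Huizenga \cite{CH} computed the ample cone $\Amp(M(\xi))$ when the rank is at most $6$, and when the rank and first Chern class are coprime and the discriminant is large in terms of them. In this paper, we compute $\Amp(M(\xi))$ for every $\xi$.

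Write $\xi=(r,\mu,\Delta)$, where $r$ is the rank, $\mu=\ch_1/r$ is the slope and $\Delta=\frac12\mu^2-\ch_2/r$ is the discriminant. Let $\delta$ be the Dr\'ezet--Le Potier function. If $\Delta\leq\delta(\mu)$, then $M(\xi)$ is a point or has Picard rank one. We therefore assume that $\xi$ has \emph{positive height}, meaning $\Delta>\delta(\mu)$. Then $\Pic M(\xi)$ is the rank two lattice $\xi^\perp\subset K(\PP^2)$, where orthogonality refers to the pairing $(v,w)=\chi(v\otimes w)$. The class $u_1\in\xi^\perp$ with rank $0$ and $c_1=-r$ defines the morphism to the Donaldson--Uhlenbeck--Yau compactification.

Our answer is expressed in terms of one character for each rank up to $r$. For $1\leq n\leq r$, let $\theta_n$ be the stable character with
$$\rk\theta_n=n,\qquad c_1(\theta_n)=\lceil n\mu\rceil-1$$
whose discriminant is as small as possible. It can be read off from the classification of stable characters. Let $\zeta=\zeta(\xi)$ be the character among $\theta_1,\dots,\theta_r$ which maximizes
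$$\kappa(\theta)=\frac{\Delta-\Delta(\theta)}{\mu-\mu(\theta)}+\frac{\mu-\mu(\theta)}{2}.$$
Ties are broken by taking the largest slope, and then the smallest rank. We call $\xi$ \emph{discriminant-minimal} if no stable character of slope $\mu$ and rank at most $r$ has discriminant less than $\Delta$. We write $\xi^*=(r,-\mu,\Delta)$ for the dual character.

\begin{theorem}\label{thm-main}
Let $\xi$ be any character of positive height.
\begin{enumerate}
\item One edge of $\Amp(M(\xi))$, the \emph{primary edge}, is spanned by a negative rank character in $\xi^\perp\cap\zeta(\xi)^\perp$.
\item If $\xi$ is not discriminant-minimal, the other edge is spanned by $u_1$.
\item If $\xi$ is discriminant-minimal, the other edge is spanned by a positive rank character in $\xi^\perp\cap(\zeta(\xi^*)^*)^\perp$.
\end{enumerate}
\end{theorem}

The formula of \cite{CH} uses the \emph{extremal character} $\xi'$ in place of $\zeta$. Its slope $\mu'$ is the largest rational number less than $\mu$ with denominator at most $r$. Among the stable characters of slope $\mu'$ and rank at most $r$, it has the smallest discriminant, and then the smallest rank. Our second result gives the optimal discriminant bounds for that formula. For integers $d\geq2$ and $b\geq3$, put
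$$\xi_{d,b}=\left(db,\ \frac1b,\ 1-\frac{3}{2b}+\frac1{2b^2}+\frac1{db}\right).$$

\begin{theorem}\label{thm-sharp}
Let $\xi=(r,\mu,\Delta)$ have positive height. The cone $\Amp(M(\xi))$ is spanned by $u_1$ and a negative rank character in $\xi^\perp\cap(\xi')^\perp$ in each of the following cases.
\begin{enumerate}
\item $r$ and $c_1(\xi)$ are coprime and $\Delta\geq\frac58$.
\item $\Delta\geq1$.
\item $\Delta\geq\delta(\mu)+2/\min(b,b')$, where $b,b'$ are the denominators of $\mu,\mu'$.
\item $\mu$ is within $\frac{3-\sqrt5}{2}$ of an integer and $\xi$ is not a twist of any $\xi_{d,b}$.
\end{enumerate}
The constants $\frac58$ and $1$ cannot be lowered. For $\xi=\xi_{d,b}$, the primary edge is orthogonal to $\ch\OO_{\PP^2}$ and not to $\xi'$.
\end{theorem}

In particular, the lone exception $(6,\frac13,\frac{13}{18})=\xi_{2,3}$ found in \cite[Theorem 1.2]{CH} is the first member of an infinite family.

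We follow the strategy of \cite{CH}. The largest Bridgeland wall along which a sheaf in $M(\xi)$ is destabilized, called the \emph{Gieseker wall}, gives a nef divisor by the work of Bayer and Macr\`i \cite{BM}. We identify this wall and then produce a curve on which the divisor has degree zero.

\begin{theorem}\label{thm-wall}
For every $\xi$ of positive height, the Gieseker wall is $W(\zeta,\xi)$.
\end{theorem}

\begin{theorem}\label{thm-ext}
Let $\xi$ have positive height. Let $F\in M(\zeta)$ be stable and let $Q\in M(\xi-\zeta)$ be very general. Then $\ext^1(Q,F)\geq2$, and the middle term of every nonsplit extension
$$0\to F\to E\to Q\to0$$
is Gieseker semistable.
\end{theorem}

Two difficulties appear when $\Delta$ is small. First, a destabilizing subobject can have rank larger than $r$, and the estimate on the radius of the wall used in \cite[Proposition 8.3]{CH} no longer excludes this. We instead subtract copies of a suitable exceptional character from the character of the subobject. This lowers the rank without shrinking the wall, and it preserves the two Dr\'ezet--Le Potier inequalities that matter. Second, we cannot assume that the Gieseker wall of $\xi-\zeta$ lies inside $W(\zeta,\xi)$. We use a dimension count to show that a very general $Q$ is nevertheless semistable along $W(\zeta,\xi)$.

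The ample cone of $M(\xi)$ was found in rank one by Li, Qin and Zhang \cite{LQZ}, for fine moduli spaces of rank two by Str\o mme \cite{St}, for $c_1=1$ by Yoshioka \cite{Y}, and in rank zero by Woolf \cite{W}. After \cite{CH}, Coskun and Huizenga \cite{CH2} computed the Gieseker wall on any surface for sufficiently large discriminant. The work closest to ours is that of Li and Zhao \cite{LZ}. They give a numerical criterion for a potential wall on $\PP^2$ to be an actual wall, which yields an algorithm for listing the walls of a given character. From it they deduce that $\xi'$ gives the primary edge when $\xi$ is primitive and $\Delta\geq10$ \cite[\S4.2]{LZ}. We do not use their criterion, but the parabolas of \S\ref{sec-character} are their picture of walls as lines, drawn in different coordinates. Goller and Lin \cite{GL} have recently proved the stability of some other extensions on $\PP^2$.

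\subsection*{Organization of the paper}
In \S\ref{sec-prelim}, we collect background. In \S\ref{sec-character}, we establish the numerical properties of $\zeta$. In \S\ref{sec-walls}, we show that no wall is larger than $W(\zeta,\xi)$, and in \S\ref{sec-curves}, we prove Theorem \ref{thm-ext}. Theorems \ref{thm-main} and \ref{thm-wall} are proved in \S\ref{sec-ample}, and Theorem \ref{thm-sharp} in \S\ref{sec-sharp}.

\section{Preliminaries}\label{sec-prelim}

In this section, we fix notation and state the results that we quote. Characters are integral unless we say otherwise, and (semi)stability of sheaves means Gieseker (semi)stability. A character is \emph{stable} if it is the character of a stable sheaf. We write $\pt$ for the character of a point, and often identify a sheaf with its character.

\subsection{Stable sheaves on $\PP^2$}
The facts recalled here are due to Dr\'ezet and Le Potier \cite{DLP}, \cite{LP}. Put $P(x)=\frac12(x^2+3x+2)$. For characters of positive rank, Riemann--Roch says
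$$\chi(v,w)=\rk v\,\rk w\,\big(P(\mu(w)-\mu(v))-\Delta(v)-\Delta(w)\big).$$

Let $E_\alpha$ be the exceptional bundle of slope $\alpha$ and let $e_\alpha$ be its character. Its rank $r_\alpha\in\{1,2,5,13,\dots\}$ is the denominator of $\alpha$, and its discriminant is $\Delta_\alpha=\frac12(1-r_\alpha^{-2})$. The exceptional slopes are generated as follows. Consecutive integers are \emph{adjacent}. Between adjacent slopes $\alpha<\alpha'$ there is an exceptional slope $\alpha.\alpha'$, which is adjacent to both and has larger rank than both. Every exceptional slope arises by repeating this subdivision. If $\alpha<\alpha'$ are adjacent, then $\chi(e_{\alpha'},e_\alpha)=0$.

Let $x_\alpha$ be the smaller root of $x(3-x)=r_\alpha^{-2}$, and put
$$I_\alpha=(\alpha-x_\alpha,\alpha+x_\alpha),\qquad L_\alpha(x)=P(x-\alpha)-\Delta_\alpha,\qquad R_\alpha(x)=P(\alpha-x)-\Delta_\alpha.$$
Then $L_\alpha(\alpha-x_\alpha)=R_\alpha(\alpha+x_\alpha)=\frac12$. The intervals $I_\alpha$ are disjoint and cover the rational numbers. The function $\delta$ equals $L_\alpha$ on the left half of $I_\alpha$ and $R_\alpha$ on the right half. Thus $\frac12<\delta\leq\delta(\alpha)=1-\Delta_\alpha$ on $I_\alpha$. A character $v$ of positive rank is stable if and only if it is exceptional or $\Delta(v)\geq\delta(\mu(v))$.

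\begin{lemma}\label{lem-denominator}
We have $r_\alpha x_\alpha<\frac12$. A rational number $x\neq\alpha$ in $I_\alpha$ has denominator at least $3r_\alpha$.
\end{lemma}
\begin{proof}
The first claim follows from $r_\alpha x_\alpha=1/(r_\alpha(3-x_\alpha))$. If $x$ has denominator $q$, then $1/(qr_\alpha)<x_\alpha$, so $q>r_\alpha(3-x_\alpha)>3r_\alpha-1$.
\end{proof}

\begin{lemma}\label{lem-growth}
Let $\gamma$ be an exceptional slope and let $x\geq\gamma$ be rational. Then $\delta(x)\leq L_\gamma(x)$. If $\theta$ is stable and $\gamma\leq\mu(\theta)\leq x$, then $P(x-\mu(\theta))-\Delta(\theta)\leq L_\gamma(x)$.
\end{lemma}
\begin{proof}
Let $\alpha>\gamma$ be exceptional. The function $L_\gamma-L_\alpha$ is affine and increasing. At $\alpha-x_\alpha>\gamma$ we have $L_\gamma>\frac12=L_\alpha$. Hence $L_\alpha\leq L_\gamma$ on $[\alpha-x_\alpha,\infty)$ for all exceptional $\alpha\geq\gamma$. This gives the first claim, since $\delta\leq L_\alpha$ on $I_\alpha$. It also gives the second when $\theta$ is exceptional. Otherwise $\Delta(\theta)>\Delta_\gamma$, and the second claim is clear.
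\end{proof}

The next lemma is the standard dimension count of \cite{DLP}.

\begin{lemma}\label{lem-general}
Let $Q$ be a very general stable sheaf with a given character of positive rank. If $0\to A\to Q\to B\to0$ is an exact sequence of sheaves with $\Ext^2(Q,A)=\Ext^2(B,B)=0$, then $\chi(A,B)\geq0$.
\end{lemma}
\begin{proof}
The stable sheaves are parameterized by a smooth open subset $T$ of a Quot scheme, with surjective Kodaira--Spencer map. Fix $\ch B$, and let $U$ be the open subset of the relative Quot scheme over $T$ where the two $\Ext^2$ groups vanish. Suppose $U$ dominates $T$. By generic smoothness, the differential of $U\to T$ is surjective at some point. At that point the natural map $\Ext^1(Q,Q)\to\Ext^1(A,B)$ is zero \cite[Proposition 2.2.7]{HL}. It is also surjective, by the vanishing hypotheses. Thus $\Ext^1(A,B)=0$ and $\chi(A,B)\geq0$. There are countably many choices of $\ch B$, so the lemma follows.
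\end{proof}

\subsection{The Picard group}\label{ssec-picard}
Let $\xi$ have positive height. Dr\'ezet's isomorphism $\xi^\perp\cong\Pic M(\xi)$ sends $u$ to the line bundle whose pullback to the base of any family $\cE$ is $\det R\pi_*(\cE\otimes u)$, where $\pi$ is the projection to the base. It identifies the N\'eron--Severi space with $\xi^\perp\otimes\R$ \cite{D}, \cite{LP}. The class $u_1$ is nef \cite[\S8.2]{HL}.

Suppose that $\ext^1(B,A)\geq2$ and that all nonsplit extensions of $B$ by $A$ are semistable of character $\xi$. A line in $\PP\Ext^1(B,A)$ carries a family
$$0\to A\boxtimes\OO_{\PP^1}(1)\to\cE\to B\boxtimes\OO_{\PP^1}\to0.$$
It defines a morphism $\PP^1\to M(\xi)$, along which $u\in\xi^\perp$ has degree $(u,\ch A)$.

\subsection{Bridgeland stability}\label{ssec-bridgeland}
For $s\in\R$, let $\cF_s$ be the category of torsion-free sheaves with $\mu_{\max}\leq s$, and let $\cQ_s$ be the category of sheaves whose torsion-free part has $\mu_{\min}>s$. Let $\cA_s=\langle\cF_s[1],\cQ_s\rangle$ be the tilted heart and put $\ch^s=e^{-sH}\ch$. For $t>0$, the stability condition $\sigma_{s,t}$ has heart $\cA_s$, central charge
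$$Z_{s,t}=-\ch_2^s+\tfrac12t^2\ch_0+it\ch_1^s,$$
and slope $\mu_{s,t}=-\Re Z_{s,t}/\Im Z_{s,t}$. The \emph{potential wall} $W(\theta,\xi)$ is the locus where $\theta$ and $\xi$ have the same slope. We use the following facts; see \cite{ABCH}, \cite[\S2]{CH} and \cite{MS}.

\begin{enumerate}
\item[(B1)] The potential walls for $\xi$ in the region $s<\mu$ are nested semicircles. The semistability of an object of character $\xi$ is constant along each of them.
\item[(B2)] Let $G$ be a semistable sheaf of positive rank and let $s<\mu(G)$. Then $G$ is $\sigma_{s,t}$-semistable for $t\gg0$. If it is not $\sigma_{s,t}$-semistable for some $t$, then there are $t_1>t$ and a subobject $A\subset G$ in $\cA_s$ such that $G$ is $\sigma_{s,t_1}$-semistable, $\mu_{s,t_1}(A)=\mu_{s,t_1}(G)$, and $\mu_{s,\tau}(A)>\mu_{s,\tau}(G)$ for all $\tau<t_1$.
\item[(B3)] If every semistable sheaf of character $\xi$ is $\sigma_{s,t}$-semistable, then the class $u\in\xi^\perp\otimes\R$ defined by $(u,v)=\Im(-Z_{s,t}(v)/Z_{s,t}(\xi))$ is nef on $M(\xi)$.
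\end{enumerate}

Statement (B3) is the Positivity Lemma \cite[Lemma 3.3]{BM}. Strictly semistable sheaves cause no difficulty: by semistable reduction \cite[\S2.B]{HL}, every curve in $M(\xi)$ is dominated by a smooth projective curve carrying a family of semistable sheaves.

\section{The destabilizing character}\label{sec-character}

From now on, $\xi=(r,\mu,\Delta)$ is a fixed character of positive height. In this section, we study $\zeta$ numerically. The main result is Proposition \ref{prop-reduction}. We normalize degrees by setting
$$\deg v=c_1(v)-\mu\rk v,$$
so that $\deg\xi=0$.

\subsection{Two linear inequalities}
Among the exceptional slopes of rank at most $r$, let $\beta$ be the largest one less than $\mu$, and let $\gamma$ be the next one. Thus $\beta<\mu\leq\gamma$. These slopes are reached by subdividing $(\lceil\mu\rceil-1,\lceil\mu\rceil]$ for as long as the new slope has rank at most $r$. Hence they are adjacent, $\gamma-\beta\leq1$, and $r_{\beta.\gamma}>r$. Define
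$$h_\beta(v)=-\chi(v,e_\beta),\qquad h_\gamma(v)=-\chi(e_\gamma,v).$$
Then $h_\beta(e_\beta)=-1$ and $h_\gamma(e_\beta)=0$. If $v$ has positive rank, then
$$h_\beta(v)=r_\beta\rk v\,\big(\Delta(v)-R_\beta(\mu(v))\big),\qquad h_\gamma(v)=r_\gamma\rk v\,\big(\Delta(v)-L_\gamma(\mu(v))\big).$$
For a torsion-free sheaf $A$, stability and Serre duality give
\begin{equation}\label{eq-vanishing}
\begin{aligned}
h_\beta(A)&\geq0&&\text{if }\ \beta<\mu_{\min}(A)\leq\mu_{\max}(A)<\beta+3,\\
h_\gamma(A)&\geq0&&\text{if }\ \gamma-3<\mu_{\min}(A)\leq\mu_{\max}(A)<\gamma.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem-two}
Let $v$ be a character with $0<\rk v\leq r$ and $\beta\leq\mu(v)\leq\gamma$. Then $\mu(v)\in I_\beta\cup I_\gamma$, and $\Delta(v)\geq\delta(\mu(v))$ if and only if $h_\beta(v)\geq0$ and $h_\gamma(v)\geq0$. Moreover, $h_\beta(\xi)$ and $h_\gamma(\xi)$ are positive.
\end{lemma}
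\begin{proof}
If $\mu(v)\in I_\alpha$, then $r_\alpha\leq r$ by Lemma \ref{lem-denominator}. Since the intervals are disjoint, $\alpha$ is $\beta$ or $\gamma$. On $[\beta,\gamma]\cap I_\beta$ we have $R_\beta>\frac12\geq L_\gamma$, and symmetrically on $[\beta,\gamma]\cap I_\gamma$. So $\delta=\max(R_\beta,L_\gamma)$ at $\mu(v)$, which gives the remaining claims.
\end{proof}

\subsection{The parabola of the wall}
It is convenient to define $\zeta$ by maximizing over a larger set than in the introduction. Proposition \ref{prop-degree} will show that the two definitions agree.

\begin{definition}
A \emph{candidate} is a stable character $\theta$ with $0<\rk\theta\leq r$ and $\mu-1\leq\mu(\theta)<\mu$. Let $\zeta$ be the candidate maximizing $\kappa$, with ties broken by the largest slope and then the smallest rank. Put $\eta=\xi-\zeta$.
\end{definition}

The maximum exists, since there are finitely many ranks and slopes and the discriminants are discrete and nonnegative. By a \emph{parabola} we mean a quadratic polynomial with leading term $\frac12x^2$. Two parabolas differ by an affine function. The parabola through $(\mu,\Delta)$ and $(\mu(\theta),\Delta(\theta))$ has derivative $\kappa(\theta)$ at $\mu$. Let
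$$p(x)=\Delta+\kappa(\zeta)(x-\mu)+\tfrac12(x-\mu)^2$$
be the parabola through $\xi$ and $\zeta$. The expression
$$\phi(v)=\rk v\,\big(p(\mu(v))-\Delta(v)\big)$$
extends to a linear function on $K(\PP^2)$, with $\phi(\xi)=\phi(\zeta)=0$ and $\phi(\pt)=1$. The definition of $\zeta$ says:
\begin{equation}\label{eq-max}
\text{every candidate $\theta$ has $\phi(\theta)\leq0$, and $\phi(\theta)<0$ if $\mu(\theta)>\mu(\zeta)$.}
\end{equation}

\begin{lemma}\label{lem-parabola}
The function $p-L_\gamma$ is strictly increasing, and $p\leq L_\gamma$ on $(-\infty,\beta]$. Either $\zeta=e_\beta$, or $\mu(\zeta)>\beta$ and $h_\beta(\zeta)\geq0$. In both cases $h_\gamma(\zeta)\geq0$.
\end{lemma}
\begin{proof}
Since $e_\beta$ is a candidate, $p(\beta)\leq\Delta_\beta=L_\gamma(\beta)$. On the other hand, $p(\mu)=\Delta>L_\gamma(\mu)$. This proves the first sentence. By \eqref{eq-vanishing} we have $h_\gamma(\zeta)\geq0$, that is, $p\geq L_\gamma$ at $\mu(\zeta)$. Hence $\mu(\zeta)\geq\beta$. If equality holds, then $\Delta(\zeta)\leq\Delta_\beta$ and $\zeta=e_\beta$. Otherwise $h_\beta(\zeta)\geq0$ by \eqref{eq-vanishing}.
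\end{proof}

\subsection{Lowering the rank}
Put
$$s_0=\gamma-\tfrac32,$$
and note that $s_0<\beta$. We now choose the exceptional character that will be subtracted.

\begin{lemma}\label{lem-e}
There is an exceptional character $e$ with $\rk e\leq r$ and $\mu(e)\leq\beta$ such that
\begin{enumerate}
\item $h_\beta(e)\leq-1$, $h_\gamma(e)=0$ and $\phi(e)\leq0$;
\item $-\deg e<\mu-s_0$;
\item $-\deg e\leq1$, with strict inequality if $\mu\notin\ZZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\mu\in I_\beta$, take $e=e_\beta$. Then (1) is clear, and $-\deg e<r_\beta x_\beta<\frac12<\mu-s_0$.

Suppose $\mu\in I_\gamma$. There is a slope $\alpha<\gamma$ adjacent to $\gamma$ with $r_\alpha\leq r_\gamma$: take $\alpha=\gamma-1$ if $\gamma\in\ZZ$, and otherwise write $\gamma=\alpha.\alpha'$. Then $\alpha\leq\beta$. Take $e=e_\alpha$. Adjacency gives $h_\gamma(e)=0$, Riemann--Roch gives $\chi(e_\alpha,e_\beta)>0$, and Lemma \ref{lem-parabola} gives $\phi(e)\leq0$. With $y=\gamma-\alpha\leq1$, the equation $h_\gamma(e)=0$ reads
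$$y(3-y)=r_\alpha^{-2}+r_\gamma^{-2}.$$
Therefore $y\leq r_\alpha^{-2}$ and $-\deg e\leq r_\alpha y\leq1$. Equality throughout forces $\mu=\gamma$ and $r_\alpha=y=1$, so that $\mu\in\ZZ$. Finally, $\mu-s_0>\frac32-x_\gamma>1$.
\end{proof}

The next result extends \eqref{eq-max} to characters of arbitrary rank.

\begin{proposition}\label{prop-reduction}
Let $v$ be a character of positive rank with
$$\beta\leq\mu(v)<\mu,\qquad h_\beta(v)\geq0,\qquad h_\gamma(v)\geq0,\qquad\ch_1^{s_0}(v)\leq\ch_1^{s_0}(\xi).$$
Then $\phi(v)\leq0$.
\end{proposition}
\begin{proof}
If $\rk v\leq r$, then $v$ is a candidate by Lemma \ref{lem-two}. Suppose $n=\rk v-r>0$. The last hypothesis says $\deg v\leq-n(\mu-s_0)$. Put $m=\lceil n/\rk e\rceil\leq n$ and $w=v-me$. Then $0<\rk w\leq r$, and $\deg w<0$ by Lemma \ref{lem-e}(2). Since $\mu(e)\leq\beta\leq\mu(v)$, we have $\mu(w)\geq\beta$. By Lemma \ref{lem-e}(1), both $h_\beta(w)$ and $h_\gamma(w)$ are nonnegative. So $w$ is a candidate, and $\phi(v)\leq\phi(w)\leq0$.
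\end{proof}

\begin{proposition}\label{prop-degree}
We have $0<\deg\eta\leq-\deg e$. In particular, $\zeta$ is one of $\theta_1,\dots,\theta_r$. If $\mu\notin\ZZ$, then $\eta$ is a stable character of positive rank with $\mu<\mu(\eta)<\mu+1$ and $h_\gamma(\eta)>0$.
\end{proposition}
\begin{proof}
We have $\deg\eta=-\deg\zeta>0$. Suppose $\deg\zeta<\deg e$. Then $\zeta\neq e$, so $\mu(\zeta)>\mu(e)$ by Lemma \ref{lem-parabola}, and consequently $\rk\zeta>\rk e$. The character $w=\zeta-e$ satisfies $0<\rk w\leq r$ and $\mu(\zeta)<\mu(w)<\mu$. By Lemmas \ref{lem-parabola} and \ref{lem-e}, the numbers $h_\beta(w)$, $h_\gamma(w)$ and $\phi(w)$ are nonnegative. This contradicts \eqref{eq-max}. Hence $-1\leq\deg e\leq\deg\zeta<0$, so $c_1(\zeta)=\lceil\mu\rk\zeta\rceil-1$ and $\zeta=\theta_{\rk\zeta}$.

Let $\mu\notin\ZZ$. Then $0<\deg\eta<1$, so $\rk\eta>0$ and $\mu<\mu(\eta)<\mu+1$. The functions $p-L_\gamma$ and $p-R_\beta$ are increasing and are positive at $\mu$. Since $\Delta(\eta)=p(\mu(\eta))$, both $h_\gamma(\eta)$ and $h_\beta(\eta)$ are positive. Thus $\eta$ is stable, by Lemma \ref{lem-two} if $\mu(\eta)\leq\gamma$ and by Lemma \ref{lem-growth} otherwise.
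\end{proof}

\section{Excluding larger walls}\label{sec-walls}

In this section, we show that semistable sheaves of character $\xi$ or $\zeta$ remain semistable down to the wall $W(\zeta,\xi)$. All arguments take place on the ray $s=s_0$, and we abbreviate $\sigma_t=\sigma_{s_0,t}$.

By Lemma \ref{lem-parabola}, $p(s_0)\leq L_\gamma(s_0)=-\frac18-\Delta_\gamma$. We may therefore define $t_0>0$ by $p(s_0)=-\frac12t_0^2$. Let $G$ have positive rank, slope greater than $s_0$, and $\phi(G)=0$. Put
$$\phi_t(v)=-\Re Z_{s_0,t}(v)-\mu_{s_0,t}(G)\,\Im Z_{s_0,t}(v).$$
If $G\in\cA_{s_0}$, then $G$ is $\sigma_t$-semistable exactly when $\phi_t\leq0$ on all its subobjects. Expanding the definition gives
$$\phi_t(v)=\rk v\,\big(p_t(\mu(v))-\Delta(v)\big),$$
where $p_t$ is the parabola through $G$ with $p_t(s_0)=-\frac12t^2$. In particular, $p_{t_0}=p$ and $\phi_{t_0}=\phi$. Taking $G=\xi$, we see that the wall $W(\zeta,\xi)$ is nonempty and passes through $(s_0,t_0)$.

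\begin{lemma}\label{lem-destabilize}
Let $G$ be a semistable sheaf of positive rank with $\phi(G)=0$ and $\beta\leq\mu(G)<\beta+3$. Suppose $G$ is not $\sigma_t$-semistable for some $t\geq t_0$. Then there are a nonzero torsion-free sheaf $A$ and a map $A\to G$ with kernel in $\cF_{s_0}$ such that
$$\phi(A)>0,\qquad\beta<\mu_{\min}(A)\leq\mu(A)<\mu(G),\qquad h_\beta(A)\geq0,\qquad\ch_1^{s_0}(A)\leq\ch_1^{s_0}(G).$$
\end{lemma}
\begin{proof}
Take $t_1>t_0$ and $A\subset G$ as in (B2), so that $\phi_{t_1}(A)=0$ and $\phi(A)>0$. As in \cite[Lemma 8.1]{CH}, the long exact sequence of cohomology sheaves shows that $A$ is a sheaf in $\cQ_{s_0}$ and that the kernel of $A\to G$ lies in $\cF_{s_0}$. Hence $A$ is torsion-free and $\mu_{\max}(A)\leq\mu(G)$. The last inequality of the lemma holds because $\ch_1^{s_0}\geq0$ on $\cA_{s_0}$.

The affine function $p-p_{t_1}$ is positive at $s_0$ and vanishes at $\mu(G)$. It is positive at $\mu(A)$, so $\mu(A)<\mu(G)$. Let $C$ be a stable quotient of the last Harder--Narasimhan factor of $A$, of slope $x=\mu_{\min}(A)$. The kernel of $A\to C$ lies in $\cQ_{s_0}$, so it is a subobject of $A$, and hence of $G$, in $\cA_{s_0}$. It follows that $\phi_{t_1}(C)\geq0$, and so
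$$\Delta(C)\leq p_{t_1}(x)<p(x).$$
If $x\leq\beta$, then Lemma \ref{lem-parabola} gives $\Delta(C)<L_\gamma(x)$. Since $x>s_0>\gamma-3$, this contradicts \eqref{eq-vanishing}. Thus $x>\beta$, and $h_\beta(A)\geq0$ by \eqref{eq-vanishing}.
\end{proof}

\begin{theorem}\label{thm-upper}
Every semistable sheaf $G$ of character $\xi$ or $\zeta$ is $\sigma_t$-semistable for all $t\geq t_0$.
\end{theorem}
\begin{proof}
Otherwise, take $A\to G$ as in Lemma \ref{lem-destabilize}. By semistability, $E_\gamma$ has no nonzero map to $G$ or to the kernel of $A\to G$. Hence $\Hom(E_\gamma,A)=0$. Also $\Ext^2(E_\gamma,A)=\Hom(A,E_\gamma(-3))^*=0$, so $h_\gamma(A)\geq0$. Since $\ch_1^{s_0}(\zeta)\leq\ch_1^{s_0}(\xi)$, Proposition \ref{prop-reduction} applies to $\ch A$ in both cases. It gives $\phi(A)\leq0$, a contradiction.
\end{proof}

\section{Curves of extensions}\label{sec-curves}

The goal of this section is to prove Theorem \ref{thm-ext}. We assume $\mu\notin\ZZ$ until \S\ref{ssec-torsion}.

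\subsection{Stability of the quotient}
Let $Q\in M(\eta)$ be very general. By Lemma \ref{lem-e} and Proposition \ref{prop-degree}, every subsheaf $S\subset Q$ satisfies
\begin{equation}\label{eq-small}
\deg S\leq\deg\eta<\min(1,\mu-s_0).
\end{equation}
This bound forces the relevant subobjects of $Q$ to be subsheaves.

\begin{lemma}\label{lem-subsheaf}
Let $A$ be a nonzero torsion-free sheaf with $\mu_{\min}(A)>\beta$ and $\deg A\geq0$, and let $A\to Q$ be a map with kernel in $\cF_{s_0}$. Then the map is injective. If $\bar A$ is the saturation of $A$ in $Q$, then $\bar A/A$ has finite length and $\chi(\bar A,Q/\bar A)\geq0$.
\end{lemma}
\begin{proof}
A nonzero kernel would have degree at most $s_0-\mu$. The image would then have degree at least $\mu-s_0$, contrary to \eqref{eq-small}. Similarly, the integer $\deg\bar A-\deg A$ is less than $1$, so $\bar A/A$ has finite length.

Put $B=Q/\bar A$, which we may assume is nonzero. Applying \eqref{eq-small} to preimages in $Q$ shows that subsheaves of $B$ have degree less than $1$. Hence $\mu<\mu_{\min}(B)\leq\mu_{\max}(B)<\mu+1$. Also $\mu_{\min}(\bar A)>\beta>\mu(Q)-3$. By Serre duality, $\Ext^2(B,B)=\Ext^2(Q,\bar A)=0$, and Lemma \ref{lem-general} applies.
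\end{proof}

\begin{proposition}\label{prop-quotient}
The sheaf $Q$ is $\sigma_{t_0}$-semistable.
\end{proposition}
\begin{proof}
Suppose not, and take $A\to Q$ as in Lemma \ref{lem-destabilize}.

\emph{Step 1: $h_\gamma(A)\geq0$.} Suppose $h_\gamma(A)<0$. Let $A_+\subset A$ be the step of the Harder--Narasimhan filtration containing the factors of slope at least $\gamma$. By \eqref{eq-vanishing} we have $h_\gamma(A/A_+)\geq0$, so $h_\gamma(A_+)<0$. Apply Lemma \ref{lem-subsheaf} to $A_+$, and put $B=Q/\bar A_+$. Since $h_\gamma(\pt)<0$, we have $h_\gamma(\bar A_+)<0$ and $h_\gamma(B)>h_\gamma(Q)>0$. So $B$ is nonzero and $\Delta(B)>L_\gamma(\mu(B))$.

The sheaf $\bar A_+$ has a filtration with stable factors $C$ satisfying $\gamma\leq\mu(C)\leq\mu(Q)\leq\mu(B)$. By Lemma \ref{lem-growth},
$$\frac{\chi(C,B)}{\rk C\,\rk B}=P(\mu(B)-\mu(C))-\Delta(C)-\Delta(B)\leq L_\gamma(\mu(B))-\Delta(B)<0.$$
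Summing gives $\chi(\bar A_+,B)<0$, which contradicts Lemma \ref{lem-subsheaf}.

\emph{Step 2: $A$ is a subsheaf of $Q$, $h_\beta(A)=0$ and $\zeta=e_\beta$.} We have $\ch_1^{s_0}(A)\leq\ch_1^{s_0}(\eta)\leq\ch_1^{s_0}(\xi)$ and $\phi(A)>0$. By Step 1 and Proposition \ref{prop-reduction}, it follows that $\deg A\geq0$. So $A\subset Q$ by Lemma \ref{lem-subsheaf}, and $\deg A<\deg\eta$ because $\mu(A)<\mu(Q)$. The character $v=\zeta+\ch A$ therefore has
$$0<\rk v\leq r,\qquad\beta<\mu(v)<\mu,\qquad h_\gamma(v)\geq0,\qquad\phi(v)>0.$$
By Lemma \ref{lem-two} and \eqref{eq-max}, we must have $h_\beta(v)<0$. In view of Lemma \ref{lem-parabola}, this is only possible if $\zeta=e_\beta$ and $h_\beta(A)=0$.

\emph{Step 3: the remaining case.} We have $h_\beta(\bar A)\geq0$ by \eqref{eq-vanishing}, and $h_\beta(\pt)<0$. Hence $\bar A=A$. The sheaf $B=Q/A$ is nonzero and torsion-free, and $\chi(A,B)\geq0$ by Lemma \ref{lem-subsheaf}.

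We claim $\mu(A)\in I_\beta$. If not, then $\gamma-x_\gamma<\mu(A)<\beta+2$, by Lemma \ref{lem-two} and Proposition \ref{prop-degree}. Then $\Delta(A)=R_\beta(\mu(A))\leq\frac12<L_\gamma(\mu(A))$, contrary to Step 1.

Now consider $w=\ch B+h_\beta(B)e_\beta$, which satisfies $h_\beta(w)=0$. We have $h_\beta(B)=h_\beta(\xi)+1\geq2$ and $\deg B\leq\deg\eta=-\deg e_\beta$. Thus $w$ has positive rank and $\beta<\mu(w)<\mu\leq\mu(A)$. Both $w$ and $A$ lie on the graph of $R_\beta$ over $I_\beta$, so both have discriminant greater than $\frac12$. Since $P<1$ on $(-3,0)$, Riemann--Roch gives $\chi(A,w)<0$. But $\chi(A,e_\beta)=0$, so $\chi(A,B)=\chi(A,w)<0$. This is a contradiction.
\end{proof}

\subsection{Torsion-free quotients}
The last step in the proof of semistability below is modeled on \cite[Proposition 4.4]{CH}.

\begin{proof}[Proof of Theorem \ref{thm-ext} when $\mu\notin\ZZ$]
Let $E$ be a nonsplit extension of $Q$ by $F$. It is torsion-free, with $\mu_{\min}(E)\geq\mu(\zeta)$. By Theorem \ref{thm-upper} and Proposition \ref{prop-quotient}, it is $\sigma_{t_0}$-semistable.

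Suppose $E$ is not Gieseker semistable. Let $C$ be a stable Jordan--H\"older quotient of its last Harder--Narasimhan factor. The kernel of $E\to C$ lies in $\cQ_{s_0}$, so $\phi(C)\geq0$. If $\mu(C)=\mu$, then $\Delta(C)>\Delta$ and $\phi(C)<0$. Hence $\mu(\zeta)\leq\mu(C)<\mu$, and $\ch C$ is a candidate. By \eqref{eq-max}, $C$ has the same slope and discriminant as $F$. The map $F\to C$ is nonzero because $\Hom(Q,C)=0$. It is therefore an isomorphism, and the extension splits. This contradiction shows that $E$ is semistable.

It remains to show $-\chi(\eta,\zeta)\geq2$. If $\zeta=e_\beta$, then $-\chi(\eta,\zeta)=h_\beta(\xi)+1\geq2$. Otherwise $\zeta$ is not exceptional, so $\Delta(\zeta)>\frac12$. Put $y=\mu(\eta)-\mu(\zeta)>0$. By Lemma \ref{lem-parabola}, $p'(\mu(\zeta))>L_\gamma'(\mu(\zeta))>0$, so $\Delta(\eta)>\Delta(\zeta)+\frac12y^2$. Therefore
$$-\chi(\eta,\zeta)=\rk\eta\,\rk\zeta\,\big(\Delta(\eta)+\Delta(\zeta)-P(-y)\big)>\tfrac32\,y\,\rk\eta\,\rk\zeta\geq\tfrac32.\qedhere$$
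\end{proof}

\subsection{Torsion quotients}\label{ssec-torsion}

\begin{proof}[Proof of Theorem \ref{thm-ext} when $\mu\in\ZZ$]
After twisting, $\mu=\gamma=0$ and $h_\gamma=-\chi$. Consider the character with rank $r$, $c_1=-1$ and $\chi=0$. It is exceptional if $r\leq2$ and lies on the graph of $\delta$ if $r\geq3$, so it is a candidate. The parabola through it and $\xi$ lies on or below $L_0$ for $x\leq-\frac1r$. Every candidate has slope in this range and lies on or above $L_0$. So this character is $\zeta$.

It follows that $Q=\OO_\ell(k)$ for a line $\ell$, where $k+1=\chi(\xi)<0$. The sheaf $F$ is slope-stable. It is locally free, since $\chi(F^{**})\leq0$ by \eqref{eq-vanishing}. Hence
$$\ext^1(Q,F)=h^0(F|_\ell(1-k))\geq r(2-k)-1\geq2.$$

Let $E$ be a nonsplit extension and let $S\subset E$ be a nonzero subsheaf. Put $S'=S\cap F$, and let $S''\subset Q$ be the image of $S$. If $S'=0$, then the extension splits over $S''$. This is impossible, because $Q/S''$ has finite length and so $\Ext^1(Q/S'',F)=0$. Thus $S'\neq0$, and in particular $E$ is torsion-free.

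We have $c_1(S')\leq-1$, so $c_1(S)\leq0$. Suppose equality holds. Then $S''\neq0$ and $c_1(S')=-1$. Every quotient of $S'$ has $c_1\geq-1$, so $\chi(S')\leq0$ by \eqref{eq-vanishing}. Therefore $\chi(S)\leq\chi(Q)=\chi(E)<0$, and $\chi(S)/\rk S\leq\chi(E)/r$. So $E$ is semistable.
\end{proof}

\section{The ample cone}\label{sec-ample}

\subsection{The primary edge}
Let $u\in\xi^\perp\otimes\R$ be the class with $(u,v)=-\phi(v)$ for all $v$. It is rational, it is orthogonal to $\zeta$, and its rank is $(u,\pt)=-1$.

\begin{proof}[Proof of Theorem \ref{thm-wall} and Theorem \ref{thm-main}(1)]
Every potential wall containing $W(\zeta,\xi)$ meets the ray $s=s_0$ at a point with $t\geq t_0$. By Theorem \ref{thm-upper} and (B1), all sheaves in $M(\xi)$ are Bridgeland semistable on and outside $W(\zeta,\xi)$. The sheaves $E$ of Theorem \ref{thm-ext} are destabilized by $F$ just inside it. So $W(\zeta,\xi)$ is the Gieseker wall.

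The function $\Im(-Z_{s_0,t_0}(v)/Z_{s_0,t_0}(\xi))$ is a positive multiple of $-\phi(v)$, so $u$ is nef by (B3). By Theorem \ref{thm-ext} and \S\ref{ssec-picard}, a line in $\PP\Ext^1(Q,F)$ gives a morphism $\PP^1\to M(\xi)$. It is nonconstant, because $u_1$ has degree $(u_1,\zeta)=-r\deg\zeta>0$ along it. The degree of $u$ is $(u,\zeta)=0$. Thus $u$ is nef and not ample.
\end{proof}

\subsection{The secondary edge}
When $M(\xi)$ contains sheaves that are not locally free, part (2) of Theorem \ref{thm-main} is \cite[Proposition 2.4]{CH}. We give an argument covering all cases.

\begin{proof}[Proof of Theorem \ref{thm-main}(2)]
Among the stable characters of slope $\mu$, rank at most $r$ and discriminant less than $\Delta$, choose $\theta$ with the largest discriminant. Let $G$ be a stable sheaf of character $\theta$. If a slope-semistable sheaf $E$ of character $\xi$ is not semistable, then it has a stable subsheaf $S$ with $\mu(S)=\mu$ and $\Delta(S)<\Delta$. By our choice, $\Delta(S)\leq\Delta(G)$. Hence
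\begin{equation}\label{eq-iso}
\text{any nonzero map $S\to G$ is an isomorphism.}
\end{equation}

We construct a morphism $\PP^1\to M(\xi)$ along which each $v\in\xi^\perp$ has degree $(v,\xi-\theta)$. Then $u_1$ has degree $0$ and $u$ has degree $\phi(\theta)>0$, so the nef class $u_1$ is not ample.

\emph{Case 1: $\rk\theta<r$.} The character $\xi-\theta$ has slope $\mu$ and discriminant greater than $\Delta$, so it is the character of a stable sheaf $A$. Let $0\to A\to E\to G\to0$ be nonsplit. A subsheaf $S$ as above has $\Hom(S,A)=0$, so by \eqref{eq-iso} it would split the extension. Thus $E$ is semistable. By \S\ref{ssec-picard}, it suffices to show $-\chi(G,A)\geq2$. If $G$ is exceptional, then $G=E_\gamma$ and $-\chi(G,A)=h_\gamma(\xi)+1\geq2$. Otherwise $\chi(G,G)$ and $\chi(A,A)$ are negative integers. Since $\Delta(G)\neq\Delta(A)$, the inequality of arithmetic and geometric means gives
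$$-\chi(G,A)=\rk G\,\rk A\,(\Delta(G)+\Delta(A)-1)>\sqrt{\chi(G,G)\chi(A,A)}\geq1.$$

\emph{Case 2: $\rk\theta=r$.} Subtracting $\pt$ from a stable character gives a stable character, so $\xi=\theta-\pt$ by the choice of $\theta$. There is a point $z$ with $\hom(G,\OO_z)\geq2$. Indeed, any point works if $r\geq2$. If $r=1$, then $\Delta(G)\geq1$, and we take a point where $G$ is not locally free. The kernel of any nonzero map $G\to\OO_z$ is semistable by \eqref{eq-iso}. A pencil of such maps gives a surjection $G\boxtimes\OO_{\PP^1}\to\OO_z\boxtimes\OO_{\PP^1}(1)$. Its kernel is a family on which $v\in\xi^\perp$ has degree $-(v,\pt)=(v,\xi-\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(3)]
A slope-semistable sheaf of rank $r$ and slope $\mu$ has a filtration with stable factors of slope $\mu$. Its discriminant is a weighted average of theirs, and each of theirs is at least $\Delta$. It follows that a slope-semistable sheaf $E$ of character $\xi$ is semistable. Applying the same remark to $E^{**}$ shows that $E$ is locally free.

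The character $\xi^*$ is also discriminant-minimal. Dualizing families therefore gives an isomorphism $M(\xi^*)\cong M(\xi)$. By relative Serre duality, it carries $v\in(\xi^*)^\perp$ to $-v^*\otimes\OO_{\PP^2}(-3)\in\xi^\perp$. Since $(v^*\otimes\OO_{\PP^2}(-3),w^*)=(v,w)$, the primary edge for $\xi^*$ becomes an edge for $\xi$ which has positive rank and is orthogonal to $\zeta(\xi^*)^*$.
\end{proof}

\begin{example}
The character $\xi=(7,\frac37,\frac{29}{49})$ has $\Delta-\delta(\mu)=\frac1{14}$, so it is discriminant-minimal. The neighbors of $\frac37$ among fractions with denominator at most $7$ are the exceptional slopes $\frac25$ and $\frac12$. By Lemma \ref{lem-parabola}, the edges of $\Amp(M(\xi))$ are orthogonal to $e_{2/5}$ and $e_{1/2}$. The class $u_1$ is ample.
\end{example}

\section{Sharp bounds for the extremal character}\label{sec-sharp}

In this section, we prove Theorem \ref{thm-sharp}. The extremal character $\xi'$ is a candidate of the largest possible slope. Hence the conditions $\phi(\xi')=0$, $\mu(\zeta)=\mu'$ and $\zeta=\xi'$ are equivalent. By Theorem \ref{thm-main}, we must show that each of the hypotheses (1)--(4) implies that $\zeta=\xi'$ and that $\xi$ is not discriminant-minimal.

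We will use the following estimate twice. Let $\alpha\in\{\beta,\gamma\}$ have $r_\alpha=2$, and write $|\mu-\alpha|=\frac{n}{2r}$ with $n\in\ZZ$. Since $|\mu-\alpha|\leq\frac12$,
\begin{equation}\label{eq-half}
\Delta=P\left(-\frac n{2r}\right)-\frac38+\frac{h_\alpha(\xi)}{2r}\leq\frac58+\frac1{2r}\left(h_\alpha(\xi)-\frac{5n}4\right).
\end{equation}

\begin{lemma}\label{lem-notminimal}
If $\xi$ is discriminant-minimal, then none of the hypotheses (1)--(4) of Theorem \ref{thm-sharp} holds.
\end{lemma}
\begin{proof}
Let $\mu\in I_\alpha$, where $\alpha\in\{\beta,\gamma\}$. Minimality implies that $\mu\neq\alpha$ and that $\xi+\pt$ is not stable. Thus $\Delta-\delta(\mu)<\frac1r$, which excludes (3). Equivalently $0<h_\alpha(\xi)<r_\alpha$, so $r_\alpha\geq2$, which excludes (4). If $r_\alpha=2$, then $\Delta<\frac58$ by \eqref{eq-half}. If $r_\alpha\geq5$, then $r\geq15$ by Lemma \ref{lem-denominator}, and $\Delta<\frac{13}{25}+\frac1{15}<\frac58$.
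\end{proof}

\subsection{The basic inequality}
In this subsection and the next, we assume $\zeta\neq\xi'$. Then $\beta\leq\mu(\zeta)<\mu'<\mu\leq\gamma$. So $\mu'\in I_\alpha\setminus\{\alpha\}$ for some $\alpha\in\{\beta,\gamma\}$. Put $h=h_\alpha$. By Lemma \ref{lem-parabola}, either $h(\zeta)\geq0$, or $\alpha=\beta$, $\zeta=e_\alpha$ and $h(\zeta)=-1$.

Write $\mu=a/b$ and $\mu'=a'/b'$ in lowest terms, and put $d=r/b$. These are consecutive terms of the Farey sequence of order $r$, so
$$ab'-a'b=1,\qquad(d-1)b<b'\leq r.$$
By Lemma \ref{lem-denominator}, $b'\geq3r_\alpha$. The positive integers $k=a\rk\zeta-bc_1(\zeta)$ and $j=a'\rk\zeta-b'c_1(\zeta)$ satisfy
\begin{equation}\label{eq-farey}
k\,(b',a')=(\rk\zeta,c_1(\zeta))+j\,(b,a).
\end{equation}
Finally, put
$$m=\frac{jb}{k}=b'-\frac{\rk\zeta}{k},\qquad g=\frac{h(\xi)}{rr_\alpha}=\Delta-P(-|\mu-\alpha|)+\Delta_\alpha.$$
Then $g\geq\Delta-\delta(\alpha)$. Since $\delta(\mu)=\max(R_\beta(\mu),L_\gamma(\mu))$, we also have $g\geq\Delta-\delta(\mu)$.

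\begin{lemma}\label{lem-basic}
With this notation:
\begin{enumerate}
\item $h(\zeta)+\frac jd\,h(\xi)<k(r_\alpha-1)$. Consequently $gm<1$, and $gm<1-\frac1{r_\alpha}$ if $h(\zeta)\geq0$.
\item If $r_\alpha b'\leq r$, then $\alpha=\beta$, $\zeta=e_\beta$ and $jh(\xi)<d$.
\item We have $m\geq\frac{b'}2$ if $d=1$, $m\geq\frac b2$ if $d=2$, and $m\geq b$ if $d\geq3$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq-farey}, the rational character $w=\frac1k(\zeta+\frac jd\xi)$ has rank $b'$ and slope $\mu'$. It satisfies $\phi(w)=0$. Any character $v$ with slope $\mu'$, $0<\rk v\leq r$ and $h(v)\geq0$ is a candidate. By \eqref{eq-max}, it has $\Delta(v)>\Delta(w)$, that is,
$$\frac{h(w)}{b'}<\frac{h(v)}{\rk v}.$$
Since $h(\pt)=-r_\alpha$, there is such a $v$ of rank $b'$ with $0\leq h(v)\leq r_\alpha-1$. This proves the first inequality in (1). The others follow from $\frac jdh(\xi)=kr_\alpha gm$ and $h(\zeta)\geq-1$. If $r_\alpha b'\leq r$, we may instead use the character $r_\alpha v+h(v)\pt$, on which $h$ vanishes. Then $h(w)<0$, which gives (2).

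If $d=1$, then $kb'=\rk\zeta+jb\leq2jb$, so $m\geq b'/2$. In general $\rk\zeta<b+b'$, so $(k-1)b'<(j+1)b$, and hence $(k-1)(d-1)\leq j$. This gives $k\leq2j$ if $d=2$, and $k\leq j$ if $d\geq3$.
\end{proof}

\subsection{The four cases}

\begin{lemma}\label{lem-integer}
If $\mu\in I_n$ for an integer $n$, then $r_\alpha=1$. If $r_\alpha=1$, then after a twist $\xi=\xi_{d,b}$ with $d\geq2$ and $b\geq3$, and $\zeta=\ch\OO_{\PP^2}$.
\end{lemma}
\begin{proof}
Let $\mu\in I_n$. If $n=\beta$, then $\mu'\in I_n$ as well. Suppose $n=\gamma$ and $\alpha=\beta$. Since $r_\gamma=1$, there is a character $v$ of rank $b'$ and slope $\mu'$ with $h_\gamma(v)=0$. As $\mu'\in I_\beta$, we have $h_\beta(v)<0$. The common kernel of $h_\beta$ and $h_\gamma$ in $K(\PP^2)$ is generated by the primitive character $e_{\beta.\gamma}$. Hence $v=-h_\beta(v)e_\beta+c\,e_{\beta.\gamma}$ with $c\in\ZZ$, and $c>0$ because $\mu'>\beta$. Then $b'>r_{\beta.\gamma}>r$, which is absurd. This proves the first claim.

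Let $r_\alpha=1$. By Lemma \ref{lem-basic}(2), we may twist so that $\alpha=\beta=0$ and $\zeta=\ch\OO_{\PP^2}$. Then $j=a'$ and $a'h(\xi)\leq d-1$, so $d\geq2$. Also $a'b=ab'-1\geq a(d-1)b$, so $a'\geq a(d-1)$. Therefore $a=h(\xi)=1$, which says that $\xi$ is given by the formula for $\xi_{d,b}$. Positive height forces $b\geq3$.
\end{proof}

\begin{proposition}\label{prop-cases}
If $\zeta\neq\xi'$, then none of the hypotheses (1)--(4) of Theorem \ref{thm-sharp} holds.
\end{proposition}
\begin{proof}
Lemma \ref{lem-integer} excludes (4), and parts (1) and (3) of Lemma \ref{lem-basic} exclude (3). The characters $\xi_{d,b}$ satisfy neither (1) nor (2). So by Lemma \ref{lem-integer} we may assume that $r_\alpha\geq2$ and that $\mu$ lies in no interval $I_n$ with $n\in\ZZ$. Then $b'\geq6$, and either $b=2$ or $b\geq5$. We use Lemma \ref{lem-basic} repeatedly.

\emph{Case 1: $\Delta\geq1$.} Here $g\geq1-\delta(\alpha)\geq\frac38$, so $m<\frac83$. Hence $d\geq2$ and $b\in\{2,5\}$. If $b=5$, then $\mu$ is exceptional, $g\geq1-\delta(\mu)=\frac{12}{25}$ and $m\geq\frac52$. So $gm>1$, a contradiction. If $b=2$, then $b'=2d-1$, so $d\geq4$ and $m\geq2$. Moreover $\mu=\gamma$ and $\mu-\mu'\leq\frac1{14}<x_\gamma$, so $\alpha=\gamma$ and $h(\zeta)\geq0$. Then $gm<\frac12$, whereas $gm\geq\frac34$.

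\emph{Case 2: $d=1$, $\Delta\geq\frac58$ and $r_\alpha\geq5$.} Here $g\geq\frac58-\frac{13}{25}=\frac{21}{200}$, so $m<10$ and $b'<20$. Hence $r_\alpha=5$. We have $b'\geq16$, since $b'=15$ would give $|\mu'-\alpha|\geq\frac1{15}>x_\alpha$. If $\zeta=e_\alpha$, then $m\geq b'-5>10$, which is impossible. So $h(\zeta)\geq0$ and $gm<\frac45$. But $gm\geq8\cdot\frac{21}{200}>\frac45$.

\emph{Case 3: $d=1$, $\Delta\geq\frac58$ and $r_\alpha=2$.} Lemma \ref{lem-basic} gives $h(\zeta)+jh(\xi)<k$ and $b<2b'$. If $h(\zeta)\geq0$, then $kb'\leq(j+1)b$ shows $k\leq2j+1$. If $h(\zeta)=-1$, then $kb'=2+jb$ shows $k\leq2j$. In both cases $h(\xi)\leq2$.

Since $b\geq b'\geq6$, we have $\mu\neq\alpha$. Now \eqref{eq-half} forces $h(\xi)=2$ and $|\mu-\alpha|=\frac1{2b}$. So $\mu$ and $\alpha$ are consecutive in the Farey sequence of order $b$. As $\mu'\neq\alpha$, this means $\mu<\alpha$ and $b'=b-2$. In particular, $\alpha=\gamma$ and $h(\zeta)\geq0$, so $k\geq2j+1$. On the other hand $b\geq8$, so
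$$k\leq\frac{(j+1)b}{b-2}\leq\frac43(j+1)<2j+1.$$
This contradiction completes the proof.
\end{proof}

\subsection{Optimality}
We finish by showing that the constants are best possible.

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
The description of the cone in cases (1)--(4) follows from Theorem \ref{thm-main}, Lemma \ref{lem-notminimal} and Proposition \ref{prop-cases}.

Let $\xi=\xi_{d,b}$. Then $\mu\in I_0$, $\beta=0$, $h_\beta(\xi)=1$, and $\mu'=\frac{d-1}{(d-1)b+1}$. Let $q$ be the parabola through $\ch\OO_{\PP^2}$ and $\xi$. The affine function $q-R_0$ equals $-1$ at $0$ and $\frac1{db}$ at $\frac1b$. Its value at $\mu'$ is therefore
$$-1+\frac{d(d-1)b+d-1}{d(d-1)b+d}<0.$$
Since $\Delta(\xi')\geq R_0(\mu')$, we get $\kappa(\xi')<\kappa(\ch\OO_{\PP^2})$. So $\zeta\neq\xi'$, and $\zeta=\ch\OO_{\PP^2}$ by Lemma \ref{lem-integer}. As $\Delta(\xi_{d,b})\to1$ when $b\to\infty$, the constant in (2) is optimal.

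For $n\geq1$, put $r=12n+13$ and $c_1=6n+5$. These are coprime, since $r-2c_1=3$ and $3\nmid c_1$. We have $\mu'=\frac{4n+3}{8n+8}$. Both $\mu$ and $\mu'$ lie in the left half of $I_{1/2}$, so $\gamma=\frac12$. By Riemann--Roch,
$$h_\gamma(v)=-2c_1(v)-2\ch_2(v)\equiv c_1(v)\pmod2.$$
So there is a character $\xi$ with these $r$ and $c_1$ such that $h_\gamma(\xi)=1$, and it has positive height. Its extremal character has rank $8n+8$, because $2(8n+8)>r$, and it has $h_\gamma(\xi')=1$. Since $p-L_\gamma$ is increasing,
$$\Delta(\xi')-L_\gamma(\mu')=\frac1{2(8n+8)}>\frac1{2r}=p(\mu)-L_\gamma(\mu)>p(\mu')-L_\gamma(\mu').$$
Hence $\phi(\xi')<0$, and the primary edge is not orthogonal to $\xi'$. The discriminant
$$\Delta=\frac58-\frac7{4r}+\frac9{8r^2}$$
tends to $\frac58$ as $n\to\infty$, so the constant in (1) is optimal.
\end{proof}

\end{document}
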